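\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\lambda}
\newcommand{\pf}{\noindent{\bf Proof }}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Young's orthogonal form for the finite general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give explicit unitary matrices for the diagonal and elementary generators
of $GL(n,q)$ in every irreducible complex representation, for all $n$ and $q$.
The basis is the Gelfand-Tsetlin basis of the chain of general linear and
mirabolic subgroups. The entries are products of Gauss sums and of terminating
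sums of $q$-hypergeometric type. The main step is a closed formula for the
matrix relating the restrictions to two opposite mirabolic subgroups. It
extends the Rankin-Selberg functional equations for $GL(n)\times GL(n-1)$ and
$GL(n)\times GL(n)$ over a finite field to arbitrary pairs of irreducible
representations. For the subspace lattice the first step of the chain is the
Goldman-Rota recurrence, and we get a canonical eigenbasis of the Grassmann
scheme together with the action of the group on it.
\end{abstract}

\section{Introduction}

We prove two closed formulas in the complex representation theory of
$G_n=GL(n,\F)$, $\F=\F_q$. The first compares two ways of restricting an
irreducible representation. The second gives the matrices of all the
irreducible representations.

Our model is the symmetric group. Restriction from $S_n$ to $S_{n-1}$ is
multiplicity free. This singles out a basis in each irreducible
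representation, and Young's orthogonal form tells how the Coxeter generators
act on it. Srinivasan {\bf\cite{sr1}} recovered this basis inside the Boolean
lattice from the recurrence $2^{n+1}=2\cdot2^n$. In {\bf\cite{sr}} he turned
the Goldman-Rota recurrence for subspaces into an orthogonal eigenbasis of the
Grassmann scheme, and proposed that it be studied through representation
theory. His construction diagonalizes the unipotent radical of a mirabolic
subgroup. Restriction through mirabolic subgroups is multiplicity free
{\bf\cite{ze}}, so every irreducible representation of $G_n$ has a
distinguished basis. We supply the counterpart of Young's formulas for it.

A {\em colour} is an irreducible cuspidal representation $\rho$ of some $G_d$,
up to isomorphism. We write $Q_\rho=q^d$, and $\omega_\rho$ for its central
character. A {\em shape} $\la$ assigns a partition to each colour, almost all
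of them empty. A box $x$ of $\la$ has a colour $\rho_x$, an arm length $a(x)$,
a hook length $h(x)$ and a content $c(x)$ (column minus row). Put
$Q_x=Q_{\rho_x}$. Let $|\la|$ be the number of boxes and define $\|\la\|$ by
$q^{\|\la\|}=\prod_xQ_x$. The irreducible representations $V_\la$ of $G_n$ are
indexed by the shapes with $\|\la\|=n$ ({\bf\cite{gr}}, {\bf\cite[Chapter
IV]{ma}}). We use the labelling in which the Steinberg representation is a row
and the trivial representation is a column. The central character of $V_\la$
is $\omega_\la=\prod_x\omega_{\rho_x}$, and
\begin{equation}\label{dim}
\dim V_\la=\delta_\la\prod_{i=1}^n(q^i-1),\qquad
\delta_\la=\prod_{x\in\la}\frac{Q_x^{a(x)}}{Q_x^{h(x)}-1}.
\end{equation}
Write $\mu\prec\la$ if $\mu\subseteq\la$ and $\la/\mu$ is a horizontal strip,
possibly empty, in every colour.

Our formulas have two ingredients. The first is real. For boxes $x,y$ put
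$$g(x,y)=\frac{Q_x^{\,c(y)-c(x)+1}-1}{Q_x^{\,c(y)-c(x)}-1}
\ \mbox{ if }\rho_x=\rho_y,\qquad g(x,y)=1\ \mbox{ otherwise.}$$
Let $\mu,\eta\prec\la$ and $\mu,\eta\prec\nu$. Define
\begin{equation}\label{K}
K^{\la\nu}_{\mu\eta}=\sum_{\mu\cup\eta\,\subseteq\,\xi\,\subseteq\,\la\cap\nu}
(-1)^{|\xi|}\,\Omega_\xi\,b_{\mu\xi}\,b_{\eta\xi},
\end{equation}
where
$$b_{\mu\xi}=\Big(\frac{\delta_\mu}{\delta_\xi}\prod_{x\in\xi/\mu}\prod_y
g(x,y)\Big)^{1/2},\qquad
\Omega_\xi=\Big(q^{-\|\xi\|}\prod_\rho Q_\rho^{\binom{m_\rho}2}
\prod_yQ_y^{-c(y)}\Big)^{1/2}.$$
Here $y$ runs over the boxes of $\la/\xi$ and of $\nu/\xi$, a box of both being
counted twice, and $m_\rho$ is the number of these boxes of colour $\rho$. All
the quantities under the square roots are positive. Note that $K$ is symmetric
in $\la,\nu$ and in $\mu,\eta$, and is a product of one sum for each colour.

The second ingredient is a phase. Fix a nontrivial character $\psi$ of
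$(\F,+)$. In Section 2 we recall the definition of the normalized Shahidi
gamma factor $\gamma(\rho,\rho')$ of two colours. Put
$\phi(\rho,\rho')=\gamma(\rho,\rho')/|\gamma(\rho,\rho')|$ and, for shapes or
skew shapes,
$$\phi(\la,\nu)=\prod_{x\in\la,\ y\in\nu}\phi(\rho_x,\rho_y).$$
These gamma factors are known to be products of Gauss sums
{\bf\cite{yz,zl}}. Let $\rho,\rho'$ have Green parameters
$\vartheta,\vartheta'$, which are characters of $\F_{q^d}^*$ and
$\F_{q^{d'}}^*$. Let $N,N'$ be the norms from the algebra
$L=\F_{q^d}\otimes_\F\F_{q^{d'}}$ to these two fields. In our normalization the
evaluation reads
\begin{equation}\label{gauss}
\gamma(\rho,\rho')=\frac{(-1)^{dd'+\gcd(d,d')}\,\omega_{\rho'}(-1)^d}{q^{dd'/2}}
\sum_{z\in L^*}\vartheta(Nz)\,\ol{\vartheta'(N'z)}\,\psi(-\mathrm{Tr}_{L/\F}\,z).
\end{equation}
Our proofs use only the definition of $\gamma$, and not (\ref{gauss}).

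Let $e_1,\ldots,e_n$ be the standard basis of $\F^n$. The two {\em mirabolic
subgroups} of $G_n$ are the stabilizer $P_n^+$ of the linear form $e_n^*$ and
the stabilizer $P_n^-$ of the vector $e_n$. They meet in $G_{n-1}$. The
irreducible representations $\sigma^\pm_\mu$ of $P_n^\pm$ are indexed by the
shapes with $\|\mu\|<n$, and for $\|\la\|=n$ we have {\bf\cite[\S13]{ze}}
\begin{equation}\label{branch}
V_\la|_{P_n^\pm}=\bigoplus_{\mu\prec\la,\ \mu\ne\la}\sigma_\mu^\pm,\qquad
\sigma^\pm_\mu|_{G_{n-1}}=\bigoplus_{\nu\succ\mu,\ \|\nu\|=n-1}V_\nu .
\end{equation}

All representations are unitary, and inner products are linear in the second
argument. Let $\|\la\|=n$ and $\|\nu\|=n-r$, where $r$ is $0$ or $1$. We define
a space $H(\nu,\la)$ with two orthonormal bases $p^+_{\la\mu\nu}$ and
$p^-_{\la\mu\nu}$, both indexed by the shapes $\mu\prec\la,\nu$.

If $r=1$, let $H(\nu,\la)=\Hom_{G_{n-1}}(V_\nu,V_\la)$, with
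$\ip AB=\tr(A^*B)/\dim V_\nu$. The vector $p^\pm_{\la\mu\nu}$ is an isometry of
$V_\nu$ into $\sigma_\mu^\pm$.

If $r=0$, let $H(\nu,\la)$ consist of the $G_n$-equivariant functions $A$ from
$(\F^n)^*$ to $\Hom(V_\nu,V_\la)$, with
$\ip AB=\sum_\varphi\tr(A(\varphi)^*B(\varphi))/\dim V_\nu$. Put
$$\wh A(z)=q^{-n/2}\sum_\varphi\psi(\varphi(z))A(\varphi),\quad z\in\F^n.$$
The vector $p^+_{\la\mu\nu}$ is a unit vector $A$ such that $A(0)=0$ and
$A(e_n^*)$ is supported on $\sigma^+_\mu$. The vector $p^-_{\la\mu\nu}$ is
defined in the same way from $\wh A(0)$, $\wh A(e_n)$ and $\sigma_\mu^-$. When
$\mu=\la=\nu$ we instead take $A$, respectively $\wh A$, to be supported at $0$.

These conditions determine the two bases up to phases. In Section 3 we fix the
phases and prove the following result.

\begin{thm}\label{t1}
For $r=0,1$ and all $\mu,\eta\prec\la,\nu$ we have
$$\ip{p^+_{\la\mu\nu}}{p^-_{\la\eta\nu}}
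=\omega_\nu(-1)\,\phi(\la,\nu)\,K^{\la\nu}_{\mu\eta}.$$
\end{thm}

Our second result concerns the chain
$P_1^+\subseteq G_1\subset P_2^+\subset G_2\subset\cdots\subset G_n$. A {\em
pattern} of shape $\la$ is a sequence
$$T:\quad\emptyset=\la^0\succ\mu^1\prec\la^1\succ\mu^2\prec\cdots\succ\mu^n
\prec\la^n=\la,\qquad\|\la^i\|=i.$$
By (\ref{branch}) the vectors
$e_T=p^+_{\la^n\mu^n\la^{n-1}}\cdots p^+_{\la^1\mu^1\la^0}(1)$ form an
orthonormal basis of $V_\la$, the {\em Gelfand-Tsetlin basis}. For
$\|\nu\|=\|\nu'\|=i$ put
\begin{equation}\label{S}
S=\phi(\nu,\nu')\,\phi(\nu',\zeta)\,\phi(\zeta,\nu)
\sum_{\eta\prec\zeta,\nu,\nu'}
\Big(\frac{q^i\,\delta_\nu\,\delta_{\nu'}}{\delta_\mu\,\delta_\eta}\Big)^{1/2}
K^{\nu\zeta}_{\kappa\eta}\,K^{\nu'\zeta}_{\kappa'\eta}\,K^{\nu\nu'}_{\mu\eta}.
\end{equation}
This sum also factors over the colours. Let $E_{ij}$ denote the matrix units.
The matrices in the next theorem generate $G_n$.

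\begin{thm}\label{t2}
Let $V_\la$ be any irreducible representation of $G_n$ and let $a\in\F^*$.

\noindent(i) The diagonal matrix $h_i(a)=I+(a-1)E_{ii}$ multiplies $e_T$ by
$\omega_{\la^i}(a)/\omega_{\la^{i-1}}(a)$.

\noindent(ii) Put $(\zeta,\kappa,\nu,\mu)=(\la^{i-1},\mu^i,\la^i,\mu^{i+1})$.
Then
$$(I+aE_{i,i+1})\,e_T=\sum_{T'}\frac{\omega_{\nu'}(a)}{\omega_\nu(-a)}\,S\,e_{T'}.$$

\noindent(iii) Put $(\zeta,\kappa,\nu,\mu)=(\la^{i+1},\mu^{i+1},\la^i,\mu^i)$.
Then
$$(I+aE_{i+1,i})\,e_T=\sum_{T'}\frac{\omega_{\nu}(-a)}{\omega_{\nu'}(a)}\,\ol S\,e_{T'}.$$
In (ii) and (iii), $T'$ runs over the patterns obtained from $T$ by replacing
the two entries $\kappa,\nu$ by some $\kappa',\nu'$.
\end{thm}

The characters of $G_n$ have been known since Green {\bf\cite{gr}}. Explicit
matrices were known for $n=2$: see {\bf\cite{ps}}, and {\bf\cite{bp}} for
formulas in a Gelfand-Tsetlin basis. S.~Gelfand {\bf\cite{ge}} realized the
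cuspidal representations by means of Bessel functions. For the unipotent
representations there are the modules of James {\bf\cite{ja}} and the recent
explicit basis of Andrews {\bf\cite{an}}. We know of no earlier closed formulas
for the generators that cover all $n$ and all irreducible representations.

If $V_\la$ and $V_\nu$ are generic and have no colour in common, then
$H(\nu,\la)$ is a line and $K=1$. In that case Theorem \ref{t1} is the known
Rankin-Selberg functional equation {\bf\cite{ni,sz}}. In general the gamma
factor is a matrix, and Theorem \ref{t1} computes it.

Several of our tools are borrowed. Derivatives and their Leibniz rule are due
to Bernstein and Zelevinsky {\bf\cite{bz,ze}}, and the braiding is that of
Joyal and Street {\bf\cite{js}}. Lemma \ref{gam} is the computation of Soudry
and Zelingher {\bf\cite{sz}} in our notation. The main point of the proof is to
find a third basis of $H(\nu,\la)$ that is upper triangular with respect to one
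of the given bases and lower triangular with respect to the other. This device
is modelled on the split decomposition of a Leonard pair {\bf\cite{te}}.

\section{Restriction to mirabolic subgroups}

It is convenient to work without coordinates. A {\em representation $\pi$ of
degree $n$} assigns a finite dimensional Hilbert space $\pi(E)$ to each
$n$-dimensional $\F$-space $E$, and unitary maps, functorially, to
isomorphisms. This is the same as a unitary representation of $G_n$. Parabolic
induction becomes
$$(\pi\circ\tau)(E)=\bigoplus_{X\subseteq E}\pi(X)\otimes\tau(E/X),$$
the sum being over subspaces of dimension $\deg\pi$. We write $v_X$ for the
component of a vector $v$ at $X$. The symbol $\circ$ also denotes this product
on morphisms, and composition is written as juxtaposition. The ratio
$\delta(\pi)=\dim\pi/\prod_{i\le\deg\pi}(q^i-1)$ is multiplicative for $\circ$.

The {\em braiding} $\beta=\beta_{\pi\tau}:\pi\circ\tau\to\tau\circ\pi$ sends
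$v\otimes v'\in\pi(X)\otimes\tau(E/X)$ to
$$q^{-\deg\pi\deg\tau/2}\sum_{Y:\ X\oplus Y=E}v'\otimes v,$$
where the term indexed by $Y$ is placed in $\tau(Y)\otimes\pi(E/Y)$ by the
isomorphisms $E/X\cong Y$ and $X\cong E/Y$. It is natural and invertible, and
{\bf\cite{js}}
\begin{equation}\label{hex}
\beta_{\pi\tau}^*=\beta_{\tau\pi},\qquad
\beta_{\pi\circ\pi',\tau}=(\beta_{\pi\tau}\circ1)(1\circ\beta_{\pi'\tau}).
\end{equation}

Let $E=X_0\oplus\F^m$ and let $f_1,\ldots,f_m$ be the basis of $\F^m$. Let
$U^+$ be the group of all $u$ that fix $X_0$ pointwise and satisfy
$uf_i\in f_i+X_0+\langle f_1,\ldots,f_{i-1}\rangle$. Let $U^-$ be the group of
all $u$ that act trivially on $E/\F^m$ and satisfy
$uf_i\in f_i+\langle f_1,\ldots,f_{i-1}\rangle$. Both have the character
$\psi(u)=\psi(\sum_if_i^*(uf_{i+1}))$. The {\em derivative} $D^\pm_m\pi(X_0)$
is the subspace of $\pi(E)$ on which $U^\pm$ acts by this character. It is a
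representation of degree $\deg\pi-m$. We put $D^\pm=\bigoplus_mD_m^\pm$.

For $m=\deg\pi$ both derivatives are the space of {\em Whittaker vectors}. If
$w$ is a Whittaker vector and ${\bf z}$ is an ordered basis of a space of
dimension $\deg \pi$, we write $w[{\bf z}]$ for its image under
$f_i\mapsto z_i$.

We use the following precise form of (\ref{branch}) {\bf\cite[\S13]{ze}}.
We have $D^\pm V_\la=\bigoplus_{\mu\prec\la}V_\mu$. Identify $P^+$ with the
stabilizer of $f_m^*$ and $P^-$ with that of $f_1$. For $\mu\ne\la$, the
constituent $\sigma_\mu^\pm$ of $V_\la$ is induced from the copy of $V_\mu$ in
$D^\pm V_\la$, viewed as a module for $GL(X_0)U^\pm$. In particular
\begin{equation}\label{dims}
\dim\sigma^\pm_\mu=\delta_\mu\prod_{i<n}(q^i-1).
\end{equation}
We also use a standard consequence of Schur's lemma. Suppose $Z$ is induced
from an irreducible module $Y$ of a subgroup and contains the irreducible $V$
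exactly once. Then
\begin{equation}\label{weight}
\|\mbox{projection of $v$ on $V$}\|^2=\frac{\dim V}{\dim Z}\,\|v\|^2,\quad v\in Y.
\end{equation}
Indeed, the diagonal block of the projection on $Y$ is a scalar, and we take
traces.

The space $H(\pi_2,\pi_1)$ makes sense for any representations with
$\deg\pi_1-\deg\pi_2=r\in\{0,1\}$. Its elements are natural maps
$A:\pi_2(E)\to\pi_1(E\oplus\F e)$ if $r=1$, and natural families
$A(\varphi):\pi_2(E)\to\pi_1(E)$, $\varphi\in E^*$, if $r=0$. We attach to $A$
its {\em coordinates}
$$[A]^\pm_m:D^\pm_m\pi_2\to D^\pm_{m+r}\pi_1,\qquad m\ge0.$$
If $r=1$, we apply $A$ and project orthogonally on $D^\pm_{m+1}\pi_1$. Here
the basis of $\F^{m+1}$ is $(f_1,\ldots,f_m,e)$ for the sign $+$ and
$(e,f_1,\ldots,f_m)$ for the sign $-$. If $r=0$, then $[A]^+_m$ and $[A]_m^-$
are the restrictions of $A(f_m^*)$ and $\wh A(f_1)$, to be read as $A(0)$ and
$\wh A(0)$ when $m=0$. Taking coordinates commutes with morphisms of $\pi_1$
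and $\pi_2$.

\begin{lemma}\label{coord}
Choose isometric morphisms $\iota^\pm_{\la\mu}:V_\mu\to D^\pm V_\la$ for all
$\mu\prec\la$. The phases of the vectors $p^\pm_{\la\mu\nu}$ can be chosen, in
just one way, so that
\begin{equation}\label{pcoord}
[p^\pm_{\la\mu\nu}]^\pm_m=(\delta_\nu/\delta_\mu)^{1/2}\,
\iota^\pm_{\la\mu}(\iota^\pm_{\nu\mu})^*\quad\mbox{for }m=\|\nu\|-\|\mu\|.
\end{equation}
The other coordinates of the same sign vanish. Consequently, for either sign
and any $\pi_1,\pi_2$, the coordinates of $A\in H(\pi_2,\pi_1)$ determine $A$
and can be prescribed arbitrarily.
\end{lemma}

\pf We omit the sign. Let $r=1$. The image of $p=p_{\la\mu\nu}$ lies in
$\sigma_\mu$, so it is orthogonal to the image of $\iota_{\la\mu'}$ for
$\mu'\ne\mu$. As a $G_{n-1}$-module, $\sigma_\mu$ is still induced from
$\iota_{\la\mu}V_\mu$. The map $p^*\iota_{\la\mu}$ takes values in $D_mV_\nu$,
so it is a multiple of $\iota_{\nu\mu}$. By (\ref{weight}) and (\ref{dims}) the
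multiple has squared modulus $\dim V_\nu/\dim\sigma_\mu=\delta_\nu/\delta_\mu$.

Let $r=0$. The case $\mu=\la=\nu$ is clear. Otherwise
$\iota_{\la\mu}\iota_{\nu\mu}^*$ extends to a mirabolic isometry between the
two copies of $\sigma_\mu$. Taking it as the value at $f_m^*$ (or as the value
of the Fourier transform at $f_1$) gives an element of squared length
$(q^n-1)\dim\sigma_\mu/\dim V_\nu=\delta_\mu/\delta_\nu$.

The last statement follows by decomposing $\pi_1,\pi_2$ into irreducibles.
$\Box$

\medskip
For $X'\subseteq X_0$ and $0\le j\le m$, call
$X'\oplus\langle f_{j+1},\ldots,f_m\rangle$ a {\em standard subspace of type
$j$}. The Leibniz rule takes the following form.

\begin{lemma}\label{leib}
A vector in $D_m^\pm(\pi\circ\tau)(X_0)$ is supported on the $U^\pm$-orbits of
the standard subspaces. Its components at the standard subspaces determine it,
and they are arbitrary elements of the spaces
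$D^\pm_{m-j}\pi(X')\otimes D_j^\pm\tau(X_0/X')$. A standard subspace of type
$j$ has $q^{(m-j)\deg\tau}$ images under $U^+$ and $q^{j\deg\pi}$ images under
$U^-$.
\end{lemma}

\pf By row reduction, each orbit contains exactly one subspace of the form
$X=X'\oplus\langle f_i:i\in J\rangle$. Suppose $i\in J$, $i<m$ and
$i+1\notin J$. The maps $f_{i+1}\mapsto f_{i+1}+af_i$ act trivially on $X$ and
on $E/X$, and $\psi$ is nontrivial on them. So the component at $X$ vanishes.
If there is no such $i$, then $X$ is standard. Its stabilizer acts on $X$ and
$E/X$ through the product of the two smaller groups $U^\pm$, with the product
character. Its images are the graphs of the linear maps $X/X'\to E/X$ for
$U^+$, and of the linear maps $X\to\langle f_1,\ldots,f_j\rangle$ for $U^-$.
$\Box$

\medskip
Let $w$ be a Whittaker vector of a representation $\pi$ of degree $a$, and let
$\deg\tau=k$. For $v\in D_j^+\tau$, let $w*v\in D^+_{a+j}(\pi\circ\tau)$ have
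the component $q^{-ak/2}w\otimes v$ at $\langle f_{j+1},\ldots,f_{j+a}\rangle$
and zero at the other standard subspaces. For $v\in D_j^-\tau$, let
$v*w\in D^-_{a+j}(\tau\circ\pi)$ have the component $q^{-ak/2}v\otimes w$ at
$X_0\oplus\langle f_{a+1},\ldots,f_{a+j}\rangle$ and zero at the other standard
subspaces. These products are natural and have length $\|w\|\|v\|$. On
Whittaker vectors they agree and are associative.

For $v\in\tau(X_0)$ we regard $v\otimes w$ as a vector of $D^+_a(\tau\circ\pi)$
supported at $X_0$, and $w\otimes v$ as a vector of $D_a^-(\pi\circ\tau)$
supported at $\F^a$. If $w'$ is another Whittaker vector, then
\begin{equation}\label{star}
w*(v\otimes w')=(\beta\circ1)\big(v\otimes(w*w')\big),\qquad
(w'\otimes v)*w=(1\circ\beta)\big((w'*w)\otimes v\big).
\end{equation}
Indeed, in each equation the right side lies in the appropriate derivative and
is supported on the orbit of the same standard subspace as the left side. The
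two components at that subspace agree.

A {\em word} is a product $\pi=\rho_1\circ\cdots\circ\rho_l$ of colours. The
Whittaker vectors of a colour $\rho$ form a line. We fix a unit vector $W_\rho$
in it and put $W_\pi=W_{\rho_1}*\cdots*W_{\rho_l}$. By Lemma \ref{leib}, this
unit vector spans the Whittaker vectors of $\pi$. Define the gamma factor of
two words by
$$\beta(W_\pi*W_{\pi'})=\gamma(\pi,\pi')\,W_{\pi'}*W_\pi .$$
By (\ref{hex}), it is multiplicative in each argument and
$\gamma(\pi',\pi)=\ol{\gamma(\pi,\pi')}$.

For the next two lemmas let $\pi_1,\pi_2$ be words of degrees $a+r$ and $a$,
and write $W_i=W_{\pi_i}$. Let $B\in H(\pi_2,\pi_1)$ be given by $[B]_m^+=0$
for $m<a$ and $[B]^+_aW_2=W_1$. Let $C$ be given by the same conditions with
the sign $-$.

\begin{lemma}\label{gam}
We have $[C]^+_aW_2=\omega_{\pi_2}(-1)\gamma(\pi_1,\pi_2)\,W_1$. For a colour
$\rho$ we have $\gamma(\rho,\rho)=-\omega_\rho(-1)Q_\rho^{-1/2}$.
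\end{lemma}

\pf We may assume $a\ge1$. The $P^-$-translates of $W_1$ span a copy of
$\sigma^-_\emptyset$, and translates belonging to different cosets of $U^-$ are
orthogonal. Hence, with ${\bf z}$ running over ordered bases,
$$C=q^{-\binom a2}\sum_{\bf z}W_1[e,{\bf z}]\,W_2[{\bf z}]^*\ \ (r=1),\qquad
\wh C(z)=q^{-\binom a2}\sum_{z_1=z}W_1[{\bf z}]\,W_2[{\bf z}]^*\ \ (r=0).$$
Let ${\bf f}=(f_1,\ldots,f_a)$ and ${\bf f}'=(f_1,\ldots,f_{a+r})$. The scalar
$\ip{W_1}{[C]_a^+W_2}$ is therefore
\begin{equation}\label{rs}
\begin{array}{ll}
q^{-\binom a2}\sum_{\bf z}\ip{W_1[{\bf f}']}{W_1[f_{a+1},{\bf z}]}\,
\ip{W_2[{\bf z}]}{W_2[{\bf f}]}&(r=1),\\[4pt]
q^{-a^2/2}\sum_{\bf z}\psi(-f_a^*(z_1))\ip{W_1[{\bf f}']}{W_1[{\bf z}]}\,
\ip{W_2[{\bf z}]}{W_2[{\bf f}]}&(r=0).
\end{array}
\end{equation}

Now work in $\F^{2a+r}$. The vector $W_1*W_2$ is supported on the complements
$X$ of $Z=\langle{\bf f}\rangle$. Such an $X$ has a unique basis
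$(f_{a+i}+t_i)_{1\le i\le a+r}$ with $t_i\in Z$, and the component at $X$ is
$$q^{-a(a+r)/2}\,\psi(-f_a^*(t_1))\,W_1[(f_{a+i}+t_i)_i]\otimes W_2[{\bf f}].$$
Let $Y=\langle f_{a+r+1},\ldots,f_{2a+r}\rangle$. Then $X$ is a complement of
$Y$ iff ${\bf z}=(t_{r+1},\ldots,t_{r+a})$ is a basis of $Z$. In this case the
basis of $Y$ is congruent to $-{\bf z}$ modulo $X$. Comparing the components of
$\beta(W_1*W_2)$ and $W_2*W_1$ at $Y$ gives
$$\gamma(\pi_1,\pi_2)=q^{-a(a+r)/2}\,\omega_{\pi_2}(-1)\sum_X\psi(-f_a^*(t_1))\,
\ip{W_1[{\bf f}']}{W_1[{\bf z}']}\,\ip{W_2[{\bf z}]}{W_2[{\bf f}]},$$
where ${\bf z}'={\bf z}$ if $r=0$ and ${\bf z}'=(f_{a+1}+t_1,{\bf z})$ if $r=1$.
For $r=0$ this is $\omega_{\pi_2}(-1)$ times (\ref{rs}). For $r=1$, removing
$t_1$ from ${\bf z}'$ produces a factor $\psi(f_a^*(t_1))$. The sum over $t_1$
then contributes $q^a$, and we reach the same conclusion.

Finally let $\pi_1=\pi_2=\rho$. Then $\rho|_{P^-}=\sigma^-_\emptyset$, so
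$\wh C(z)$ is the identity for $z\ne0$ and is zero for $z=0$. Hence
$C(\varphi)=-q^{-a/2}$ for $\varphi\neq0$. $\Box$

\medskip
Let $\tau$ have degree $k$ and let $A\in H(\pi_2,\pi_1)$. We define
$$RA\in H(\pi_2\circ\tau,\pi_1\circ\tau),\qquad
LA\in H(\tau\circ\pi_2,\tau\circ\pi_1).$$
If $r=1$, then $RA$ maps the summand at $X$ to the summand at $X\oplus\F e$ by
$A\otimes1$, and $LA$ maps the summand at $X$ to the summand at $X$ by
$1\otimes A$. If $r=0$, both preserve the summands. On the summand at $X$ we put
$$RA(\varphi)=q^{-k/2}A(\varphi|_X)\otimes1,\qquad
LA(\varphi)=\left\{\begin{array}{ll}1\otimes A(\varphi)&\mbox{if }\varphi|_X=0,\\
0&\mbox{otherwise.}\end{array}\right.$$
Summing over $\varphi$ gives
$$\wh{RA}(z)=\left\{\begin{array}{ll}\wh A(z)\otimes1&\mbox{if }z\in X,\\
0&\mbox{otherwise,}\end{array}\right.\qquad
\wh{LA}(z)=q^{-k/2}\,1\otimes\wh A(z+X).$$

\begin{lemma}\label{RL}
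(i) For $m<a$ we have $[RB]^+_m=0$ and $[LC]^-_m=0$. For $m\ge a$,
$$[RB]_m^+=q^{-k/2}\ell^+_1(\ell^+_2)^*,\qquad
[LC]_m^-=q^{-k/2}\ell^-_1(\ell^-_2)^*,$$
where $\ell^+_iv=W_i*v$ and $\ell^-_iv=v*W_i$ for $v\in D^\pm_{m-a}\tau$.

\noindent(ii) The map $[RB]^-_m$ is $[B]_m^-\circ1$ on $D_m^-\pi_2\circ\tau$
and is zero on the orthogonal complement. The map $[LC]^+_m$ is $1\circ[C]_m^+$
on $\tau\circ D^+_m\pi_2$ and is zero on the orthogonal complement.
\end{lemma}

\pf (i) Let $v\in D_m^+(\pi_2\circ\tau)$ and $v'\in D^+_{m+r}(\pi_1\circ\tau)$.
Then $\ip{v'}{[RB]_m^+v}$ is a sum over subspaces $X$, and its terms are
constant on $U^+$-orbits. Put $\tilde X=X\oplus\F e$ if $r=1$ and $\tilde X=X$
if $r=0$. If $X$ is standard of type $j$, then so is $\tilde X$. By Lemma
\ref{leib} the orbit of $X$ contributes
$$q^{(m-j)k}\,q^{-(1-r)k/2}\,\ip{v'_{\tilde X}}{([B]^+_{m-j}\otimes1)v_X}.$$
This vanishes unless $m-j=a$, which leaves at most one standard subspace $X$.
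For this $X$ we have $(\ell_2^+)^*v=q^{ak/2}(W_2^*\otimes1)v_X$ and
$(\ell_1^+)^*v'=q^{(a+r)k/2}(W_1^*\otimes1)v'_{\tilde X}$. The formula follows.

For $LC$, a standard subspace $X$ of type $j$ for $v$ is standard of type $j+r$
for $v'$. Its orbit contributes
$q^{jk}q^{-(1-r)k/2}\ip{v'_X}{(1\otimes[C]_j^-)v_X}$. Only $j=a$ survives, and
we finish in the same way.

(ii) The case $m=r=0$ is immediate. Otherwise the values of $RB$ (of
$\wh{RB}(f_1)$, if $r=0$) are supported on subspaces containing the first basis
vector of $\F^{m+r}$. Among the orbits in Lemma \ref{leib} these are the orbits
of type $0$, that is, the subspaces containing $\F^{m+r}$. This proves the
first assertion. Likewise the values of $LC$ (of $LC(f_m^*)$, if $r=0$) are
supported on subspaces killed by the last coordinate. Among the orbits in Lemma
\ref{leib} these are the subspaces of $X_0$. $\Box$

\section{Opposite mirabolic subgroups}

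In this section we prove Theorem \ref{t1}. We first normalize the Hecke algebra
action on words. For colours $\rho\ne\rho'$ the braiding $\beta_{\rho\rho'}$ is
unitary, and $\beta_{\rho\rho}^2-1$ is a multiple of $\beta_{\rho\rho}$
{\bf\cite{hl,js}}. Let $T_i$ be $\phi(\rho_i,\rho_{i+1})^{-1}\beta$, applied to
the letters $i,i+1$ of a word. These operators are self-adjoint and satisfy
the braid relations. If the two letters differ, then $T_i^2=1$ and $T_i$ sends
$W_\pi$ to the Whittaker vector of the new word. If both letters are $\rho$,
then Lemma \ref{gam} gives, with $Q=Q_\rho$,
$$T_iW_\pi=Q^{-1/2}W_\pi,\qquad(T_i-Q^{-1/2})(T_i+Q^{1/2})=0.$$
Lemma \ref{gam} also gives
\begin{equation}\label{phi}
\phi(\nu,\la)=\ol{\phi(\la,\nu)},\qquad
\phi(\xi,\xi)=(-1)^{|\xi|}\omega_\xi(-1).
\end{equation}

The morphisms between words form the Hecke algebra generated by the $T_i$
{\bf\cite{hl,js}}. The orthogonal form of the Hecke algebra {\bf\cite{ho,we}}
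therefore gives the following facts. There are isometric morphisms
$V_\la\to V_\mu\circ\rho$, one whenever $\la/\mu$ is a single box of colour
$\rho$. A {\em tableau} $s$ of a skew shape $\la/\mu$ is an ordering of its
boxes that increases along rows and columns. Let $\pi_s$ be its word of
colours, let $W_s=W_{\pi_s}$, and let $j_s:V_\la\to V_\mu\circ\pi_s$ be the
composite of the one-box morphisms. For fixed $\mu$ and $\pi$, the images of
the $j_s$ with $\pi_s=\pi$ form an orthogonal decomposition of $V_\mu\circ\pi$.
Let $x,y$ be the boxes $i,i+1$ of $s$, and let $s'$ be obtained by exchanging
them. If their colours differ then $T_ij_s=j_{s'}$. Otherwise
\begin{equation}\label{young}
T_ij_s=\frac{Q^{-t/2}}{[t]}\,j_s+\frac{\sqrt{[t-1][t+1]}}{|[t]|}\,j_{s'},\qquad
t=c(y)-c(x),
\end{equation}
where $Q=Q_x$ and $[t]=(Q^{t/2}-Q^{-t/2})/(Q^{1/2}-Q^{-1/2})$. The full twist of
a word acts on its constituents $V_\la$ by $\prod_{x\in\la}Q_x^{-c(x)}$. The
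Whittaker vector of a word lies in the constituent whose partitions are single
rows, so this labelling agrees with that of Section 1.

Let $s$ be a tableau of a horizontal strip $\la/\mu$ that has $l_\rho$ boxes of
colour $\rho$. Define positive numbers $\alpha_s$ and $\theta_{\la\mu}$ by
$$\alpha_s^2=\frac{\delta_\la}{\delta_\mu}\prod_\rho(Q_\rho-1)^{l_\rho}
Q_\rho^{-\binom{l_\rho}2}\prod_{x\ {\rm before}\ y}g(x,y),\qquad
\theta_{\la\mu}^2=\prod_\rho Q_\rho^{\binom{l_\rho}2}
\prod_{x\in\la/\mu}Q_x^{-c(x)}.$$

\begin{lemma}\label{iota}
The maps $\iota^\pm_{\la\mu}$ can be chosen so that, for every tableau $s$ of
$\la/\mu$ and every $v\in V_\mu$,
$$j_s^*(v\otimes W_s)=\alpha_s\,\iota^+_{\la\mu}v,\qquad
j_s^*\beta(W_s\otimes v)=\alpha_s\theta_{\la\mu}\,\iota^-_{\la\mu}v.$$
If $\la/\mu$ is not a horizontal strip, the left sides are zero.
\end{lemma}

\pf The left sides are morphisms $V_\mu\to D^\pm V_\la$. So they vanish unless
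$\mu\prec\la$, and then they equal $k_s^\pm\iota^\pm_{\la\mu}v$ for some
scalars $k_s^\pm$. Apply $T_i$ to $W_s$, using the naturality of $\beta$ for
the sign $-$. Exchanging boxes of different colours does not change $k_s^\pm$.
For boxes of one colour, (\ref{young}) and the identity
$Q^{-1/2}[t]-Q^{-t/2}=[t-1]$ give
$$k^\pm_{s'}=\big([t-1]/[t+1]\big)^{1/2}\,k_s^\pm
=\big(g(y,x)/g(x,y)\big)^{1/2}\,k_s^\pm$$
whenever $s'$ is a tableau. Such exchanges connect all tableaux of $\la/\mu$.
Hence $k^\pm_s/\alpha_s$ is independent of $s$, and we may take it to be
nonnegative.

It remains to find its size. Fix the word $\pi_s$, and let $V_\epsilon$ be its
constituent containing $W_s$. The shape $\epsilon$ has one row of length
$l_\rho$ for each colour. By Pieri's rule, $V_\la$ occurs once in
$V_\mu\circ V_\epsilon$. Summing over the tableaux with this word and using
(\ref{weight}), we get
$$\sum_s|k_s^+|^2=\frac{\delta_\la}{\delta_\mu\delta_\epsilon},\qquad
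\delta_\epsilon=\prod_\rho\frac{Q_\rho^{\binom{l_\rho}2}}
{\prod_{i\le l_\rho}(Q_\rho^i-1)}.$$
On the other hand, the symmetrization identity {\bf\cite[III (1.4)]{ma}} gives
$$\sum_s\ \prod_{x\ {\rm before}\ y}g(x,y)=\prod_\rho\prod_{i\le l_\rho}
\frac{Q_\rho^i-1}{Q_\rho-1}.$$
Here the orderings that are not tableaux contribute zero, because $g(x,y)=0$
when $y$ is the left neighbour of $x$. So $\sum_s\alpha_s^2=\sum_s|k_s^+|^2$ and
$k_s^+=\alpha_s$.

Finally, $\beta^*\beta$ acts on the copy of $V_\la$ in $V_\epsilon\circ V_\mu$
by the full twist of $\la$ divided by the full twists of $\mu$ and $\epsilon$.
This scalar is $\theta_{\la\mu}^2$. Thus
$\sum_s|k_s^-|^2=\theta_{\la\mu}^2\sum_s\alpha_s^2$. $\Box$

\medskip
\noindent{\bf Proof (of Theorem \ref{t1})} We use the maps of Lemma \ref{iota},
and change their phases at the end. Write $p_\mu^\pm=p^\pm_{\la\mu\nu}$.

Let $\xi\prec\la,\nu$ and $k=\|\xi\|$. Choose tableaux $s_1$ of $\la/\xi$ and
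$s_2$ of $\nu/\xi$. Let $\pi_1,\pi_2$ be their words, and take $B,C$ as in
Section 2, with $\tau=V_\xi$. With $\beta_i:V_\xi\circ\pi_i\to\pi_i\circ V_\xi$
the braiding, define two elements of $H(\nu,\la)$:
$$A_\xi=(j_{s_1}^*\beta_1^{-1})\,RB\,(j_{s_2}^*\beta_2^{-1})^*,\qquad
A_\xi'=j_{s_1}^*\,LC\,j_{s_2}.$$
We compute their coordinates.

Let $\mu\prec\xi$ and let $s$ be a tableau of $\xi/\mu$. If $\mu\prec\la$, put
$G_1(\mu)=\prod g(x,y)^{1/2}$, the product being over $x\in\xi/\mu$ and
$y\in\la/\xi$. Otherwise put $G_1(\mu)=0$. Define $G_2(\mu)$ in the same way
from $\nu$. Let $ss_1$ be the concatenated tableau of $\la/\mu$. Since
$|\gamma(\pi_s,\pi_1)|$ is the product of $Q_x^{-1/2}$ over the pairs $x,y$ of
equal colour, the definitions give, for $\mu\prec\la$,
\begin{equation}\label{mult}
\alpha_{ss_1}=\alpha_s\,\alpha_{s_1}\,|\gamma(\pi_s,\pi_1)|\,G_1(\mu),\qquad
\theta_{\la\mu}=\theta_{\xi\mu}\,\theta_{\la\xi}\,|\gamma(\pi_s,\pi_1)|^{-1}.
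\end{equation}
By (\ref{star}), the definition of $\gamma$, and (\ref{hex}), we have for
$v\in V_\mu$
$$W_1*(v\otimes W_s)=\gamma(\pi_s,\pi_1)^{-1}\,
\beta_{V_\mu\circ\pi_s,\,\pi_1}(v\otimes W_{ss_1}).$$
Apply $j_s^*$ to the last two factors, and then apply $j_{s_1}^*\beta_1^{-1}$.
By naturality, Lemma \ref{iota} and (\ref{mult}),
\begin{equation}\label{plus}
j_{s_1}^*\beta_1^{-1}(W_1*\iota^+_{\xi\mu}v)
=\alpha_{s_1}\,G_1(\mu)\,\ol{\phi(\xi/\mu,\la/\xi)}\ \iota^+_{\la\mu}v.
\end{equation}
Similarly, (\ref{star}) and (\ref{hex}) give
$$\big(\beta(W_s\otimes v)\big)*W_1
=\beta_{\pi_s\circ\pi_1,\,V_\mu}(W_{ss_1}\otimes v).$$
Applying $j_{ss_1}^*$, we get
\begin{equation}\label{minus}
j_{s_1}^*\big((\iota^-_{\xi\mu}v)*W_1\big)
=\alpha_{s_1}\,\theta_{\la\xi}\,G_1(\mu)\ \iota^-_{\la\mu}v.
\end{equation}
The same two formulas hold with $s_2,\nu,G_2$ in place of $s_1,\la,G_1$.

Put $N_\xi=\alpha_{s_1}\alpha_{s_2}(\delta_\xi/\delta_\nu)^{1/2}$, and note that
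$b_{\mu\xi}=(\delta_\mu/\delta_\xi)^{1/2}G_1(\mu)G_2(\mu)$. Substitute
(\ref{plus}) and (\ref{minus}) in Lemma \ref{RL}(i) and compare with
(\ref{pcoord}). We find
\begin{eqnarray}
A_\xi&=&q^{-k/2}N_\xi\sum_{\mu\subseteq\xi}b_{\mu\xi}\,
\ol{\phi(\xi/\mu,\la/\xi)}\,\phi(\xi/\mu,\nu/\xi)\ p_\mu^+,\label{A}\\
A_\xi'&=&q^{-k/2}N_\xi\,\theta_{\la\xi}\,\theta_{\nu\xi}
\sum_{\eta\subseteq\xi}b_{\eta\xi}\ p_\eta^-,\label{A'}
\end{eqnarray}
where the sums are over shapes $\prec\la,\nu$.

By Lemma \ref{RL}(ii), the coordinates $[A_\xi]^-_m$ and $[A'_\xi]^+_m$ factor
through products of $V_\xi$ with other representations. Every constituent of
such a product has a shape containing $\xi$. Hence
\begin{equation}\label{tri}
A_\xi\in\mbox{span}\,\{p_\eta^-:\eta\supseteq\xi\},\qquad
A'_\xi\in\mbox{span}\,\{p_\mu^+:\mu\supseteq\xi\}.
\end{equation}
Lemma \ref{RL}(ii) with $m=\deg\pi_2$, together with Lemmas \ref{gam} and
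\ref{iota}, also gives
\begin{equation}\label{diag}
\ip{p_\xi^+}{A'_\xi}=N_\xi\,\omega_{\pi_2}(-1)\,\gamma(\pi_1,\pi_2)\ne0.
\end{equation}

Now consider $\ip{A'_\zeta}{A_\xi}$. Computing in the basis $p^+$, by (\ref{A})
and (\ref{tri}), it vanishes unless $\zeta\subseteq\xi$. Computing in the basis
$p^-$, by (\ref{A'}) and (\ref{tri}), it vanishes unless $\xi\subseteq\zeta$.
For $\zeta=\xi$ it equals $\ip{A_\xi'}{p_\xi^+}\ip{p^+_\xi}{A_\xi}\ne0$. So
$(A_\xi)$ and $(A'_\xi)$ are biorthogonal bases of $H(\nu,\la)$, and
$$\ip{p_\mu^+}{p_\eta^-}=\sum_\xi
\frac{\ip{p_\mu^+}{A_\xi}}{\ip{p_\xi^+}{A_\xi}}\cdot
\frac{\ip{A'_\xi}{p_\eta^-}}{\ip{A'_\xi}{p_\xi^+}}.$$
Only shapes $\xi\supseteq\mu\cup\eta$ contribute. We have
$q^{-k/2}\theta_{\la\xi}\theta_{\nu\xi}/|\gamma(\pi_1,\pi_2)|=\Omega_\xi$. So by
(\ref{A}), (\ref{A'}) and (\ref{diag}) the term indexed by $\xi$ is
$\Omega_\xi b_{\mu\xi}b_{\eta\xi}$ times the phase
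$$\ol{\phi(\xi/\mu,\la/\xi)}\,\phi(\xi/\mu,\nu/\xi)\,\phi(\la/\xi,\nu/\xi)\,
\omega_\nu(-1)\,\omega_\xi(-1).$$
Since $\phi$ is multiplicative in both arguments, (\ref{phi}) reduces this to
$$(-1)^{|\xi|}\,\omega_\nu(-1)\,\phi(\la,\nu)\,\phi(\mu,\la)\,\ol{\phi(\mu,\nu)}.$$
Finally, replace every $\iota^+_{\la\mu}$ by $\phi(\mu,\la)\iota^+_{\la\mu}$. By
(\ref{pcoord}) this multiplies $p^+_\mu$ by $\phi(\mu,\la)\ol{\phi(\mu,\nu)}$,
which removes the last two factors. We keep this choice of phases from now on.
$\Box$

\section{The orthogonal form}

We now prove Theorem \ref{t2}, work out an example, and return to the
Grassmann scheme. The idea of the proof is that an elementary matrix is a
character sum of projections. Between two copies of representations of $G_i$,
it therefore becomes the Fourier transform of the case $r=0$ of Theorem
\ref{t1}.

\medskip
\noindent{\bf Proof (of Theorem \ref{t2})} Write
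$M^{\la\nu}_{\mu\eta}=\ip{p^+_{\la\mu\nu}}{p^-_{\la\eta\nu}}$, so that
\begin{equation}\label{change}
p^+_{\la\mu\nu}=\sum_\eta\ol{M^{\la\nu}_{\mu\eta}}\,p^-_{\la\eta\nu},\qquad
p^-_{\la\eta\nu}=\sum_\mu M^{\la\nu}_{\mu\eta}\,p^+_{\la\mu\nu}.
\end{equation}

(i) The matrix $h_i(a)$ is the scalar matrix $a$ of $G_i$ divided by the scalar
matrix $a$ of $G_{i-1}$.

For the other parts we may assume $n=i+1$, since an element of $G_{i+1}$ does
not affect the entries of a pattern from $\la^{i+1}$ onwards. We need one
observation. Let $\|\nu\|=\|\nu'\|=i$, $A\in H(\nu,\nu')$, $\|\zeta\|=i-1$ and
$p\in H(\zeta,\nu)$. The map $A(e_i^*)$ commutes with $P_i^+$, so
$[A(e_i^*)p]^+_m=[A]^+_{m+1}[p]_m^+$. In the same way
$[\wh A(e_i)p]^-_m=[A]^-_{m+1}[p]^-_m$. By (\ref{pcoord}) this gives
\begin{equation}\label{act}
p^+_{\nu'\mu\nu}(e_i^*)\,p^+_{\nu\mu\zeta}
=\Big(\frac{\delta_\nu}{\delta_\mu}\Big)^{1/2}p^+_{\nu'\mu\zeta},\qquad
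\wh{p^-_{\nu'\eta\nu}}(e_i)\,p^-_{\nu\eta\zeta}
=\Big(\frac{\delta_\nu}{\delta_\eta}\Big)^{1/2}p^-_{\nu'\eta\zeta}.
\end{equation}
The corresponding products with unequal middle labels are zero.

(ii) For $z\in\F^i$ let $u(z)\in P^+_n$ fix $\F^i$ and send $e_n$ to $e_n+z$.
On $V_\la$ write $u(z)=\sum_\varphi\psi(\varphi(z))\Pi_\varphi$, where the
$\Pi_\varphi$ are the spectral projections. Put $p=p^+_{\la\mu\nu}$,
$p'=p^+_{\la\mu'\nu'}$ and $A(\varphi)=p'^*\Pi_\varphi p$. Then
$A\in H(\nu,\nu')$ and
$$p'^*u(z)p=q^{i/2}\wh A(z).$$
For $v\in D^+_mV_\nu$, the vector $\Pi_{f_m^*}pv$ is the projection of $pv$ on
$D^+_{m+1}V_\la$ (read $\Pi_0$ if $m=0$). Hence
$[A]_m^+=([p']^+_m)^*[p]_m^+$. By Lemma \ref{coord}, $A=0$ if $\mu\ne\mu'$, and
otherwise
$$A=(\delta_{\nu'}/\delta_\mu)^{1/2}\,p^+_{\nu'\mu\nu}.$$
Now $u(e_i)=I+E_{i,i+1}$. We apply $q^{i/2}\wh A(e_i)$ to
$p^+_{\nu\kappa\zeta}$. Expand both $A$ and $p^+_{\nu\kappa\zeta}$ by
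(\ref{change}), use (\ref{act}), and return to the basis $p^+$. The coefficient
of $p^+_{\nu'\kappa'\zeta}$ is
$$\sum_\eta\Big(\frac{q^i\delta_\nu\delta_{\nu'}}{\delta_\mu\delta_\eta}\Big)^{1/2}
M^{\nu'\zeta}_{\kappa'\eta}\ \ol{M^{\nu'\nu}_{\mu\eta}}\
\ol{M^{\nu\zeta}_{\kappa\eta}},$$
and this equals $\omega_\nu(-1)S$ by Theorem \ref{t1}. This is (ii) for $a=1$.
Conjugating by $h_i(a)$ gives the general case.

(iii) Here $\zeta=\la$. For $\varphi\in(\F^i)^*$ let $u(\varphi)\in P_n^-$ send
$z\in\F^i$ to $z+\varphi(z)e_n$. Write
$u(\varphi)=\sum_z\psi(\varphi(z))\Pi_z$. Put $p=p^-_{\zeta\eta\nu}$ and
$p'=p^-_{\zeta\eta'\nu'}$, and define $A\in H(\nu,\nu')$ by
$\wh A(z)=p'^*\Pi_zp$. Then
$$p'^*u(-\varphi)p=q^{i/2}A(\varphi),\qquad[A]_m^-=([p']_m^-)^*[p]_m^-.$$
As before, $A=0$ if $\eta\ne\eta'$, and otherwise
$A=(\delta_{\nu'}/\delta_\eta)^{1/2}p^-_{\nu'\eta\nu}$. We have
$u(-e_i^*)=I-E_{i+1,i}$. By (\ref{change}) and (\ref{act}), this matrix
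preserves the part of a pattern up to $\mu^i=\mu$, and the coefficient of
$e_{T'}$ in the image of $e_T$ is
$$\sum_\eta\Big(\frac{q^i\delta_\nu\delta_{\nu'}}{\delta_\mu\delta_\eta}\Big)^{1/2}
M^{\zeta\nu'}_{\kappa'\eta}\ M^{\nu'\nu}_{\mu\eta}\
\ol{M^{\zeta\nu}_{\kappa\eta}}=\omega_{\nu'}(-1)\,\ol S.$$
This is (iii) for $a=-1$. Conjugating by $h_i(-1/a)$ gives the general case.
$\Box$

\medskip
\noindent{\bf Example} Let $q=2$, $n=3$, and let $V_\la$ be one of the two
cuspidal representations of degree $3$. Write $(1),(2)$ for rows whose colour
is the trivial character of $G_1$, and $\rho$ for a box whose colour is the
cuspidal representation of $G_2$. Every pattern has $\la^1=(1)$ and
$\mu^3=\emptyset$. There are three patterns, given by
$$(\mu^2,\la^2)=(\emptyset,(2)),\quad((1),(2)),\quad(\emptyset,\rho).$$
We have $\delta_{(1)}=1$, $\delta_{(2)}=2/3$ and $\delta_\rho=1/3$. With rows
and columns indexed by $\emptyset,(1)$, formula (\ref{K}) gives
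$$K^{(1)(1)}=\frac1{\sqrt2}\begin{pmatrix}1&-1\\-1&-1\end{pmatrix},\qquad
K^{(2)(1)}=\frac12\begin{pmatrix}1&-\sqrt3\\-\sqrt3&-1\end{pmatrix}.$$
It also gives $K^{(2)(2)}_{\emptyset\emptyset}=1/4$,
$K^{(2)(2)}_{\emptyset(1)}=-3/4$ and $K^{\rho\rho}_{\emptyset\emptyset}=1/2$. By
(\ref{gauss}) we have $\phi(\rho,(1))=-1$ and
$$\varepsilon:=\phi(\la,\rho)\,\phi((2),\la)=(-1\pm3\sqrt{-7})/8,$$
the sign depending on $\la$. Theorem \ref{t2} now says that $I+E_{ij}$ acts as
$2v_{ij}v_{ij}^*-I$, where
$$v_{12}=\begin{pmatrix}0\\1\\0\end{pmatrix},\quad
v_{21}=\frac12\begin{pmatrix}\sqrt3\\1\\0\end{pmatrix},\quad
v_{23}=\frac1{\sqrt6}\begin{pmatrix}1\\-\sqrt3\\-\sqrt2\end{pmatrix},\quad
v_{32}=\frac1{\sqrt3}\begin{pmatrix}\sqrt2\\0\\\varepsilon\end{pmatrix}.$$
This is Klein's representation of the simple group of order $168$. As a check,
$|\ip{v_{23}}{v_{32}}|=|1-\varepsilon|/3=1/2$, which is the condition for
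$(I+E_{23})(I+E_{32})$ to act with order $3$.

\medskip
We finish with the subspace lattice. Let $B_q(n)_m$ be the set of
$m$-dimensional subspaces of $\F^n$. For $0\le k\le n/2$, let $\la(n,k)$ be the
shape with two columns, of lengths $n-k$ and $k$, whose colour is the trivial
character of $G_1$.

\begin{cor}
The permutation module on $B_q(n)_m$ is the sum of the $V_{\la(n,k)}$,
$0\le k\le\min(m,n-m)$. The Gelfand-Tsetlin bases of these summands form a
common orthonormal eigenbasis for the Bose-Mesner algebra of the Grassmann
scheme, on which $G_n$ acts by the matrices of Theorem \ref{t2}. Applying
powers of the up operator to the Gelfand-Tsetlin vectors of $V_{\la(n,k)}$ in
rank $k$, for all $k$, gives an orthogonal symmetric Jordan basis of the
subspace lattice.
\end{cor}

\pf The module is the product of the trivial representations of degrees $m$
and $n-m$, so Pieri's rule gives the decomposition. The Bose-Mesner algebra is
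the commutant of $G_n$, and it acts on each summand by a scalar. The up
operator commutes with $G_n$. For $k\le m<n-k$ it is injective on
$V_{\la(n,k)}$ {\bf\cite[Theorem 1.2]{sr}}, so there it is a nonzero multiple
of an isometry. $\Box$

\medskip
Removing a nonempty horizontal strip from $\la(n,k)$ leaves one of
$\la(n-1,k)$, $\la(n-1,k-1)$ and $\la(n-2,k-1)$, whenever these are defined. By
(\ref{dims}), the third contributes $q^{n-1}-1$ times its dimension to
$\dim V_{\la(n,k)}$. Summing over the whole lattice gives the Goldman-Rota
recurrence, with these three kinds of summands accounting for its three terms.
The construction in {\bf\cite{sr}} splits the third kind by the characters of
the unipotent radical and chooses coordinates in each piece. The
Gelfand-Tsetlin basis splits it under $G_{n-1}$, and no choices are needed
apart from phases.

Our argument uses the multiplicity free rule (\ref{branch}) at every step. We
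do not know what should replace it for the other classical groups.

\medskip
\noindent{\bf Problem} {\em Find orthogonal forms for the finite unitary,
symplectic and orthogonal groups, beginning with the eigenspaces of the dual
polar schemes.}

\end{document}
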